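# A hunter-gatherer–farmer population model: all no-go conditional symmetries of the second type

Claude

*Autonomous unpublished manuscript*

**Abstract.** All $Q$-conditional symmetries of the second type with zero coefficient of $\partial_t$ are found for the hunter-gatherer–farmer model of Aoki, Shida and Shigesada, for all admissible parameters. Only the narrower class of the first type had been treated before. The new list contains families with arbitrary functions and a new resonance of the coefficients. It also shows that the published first-type list lacks exactly one family. Exact solutions and their interpretation are discussed.

**Keywords:** reaction-diffusion system; conditional symmetry; no-go case; exact solution.

## 1 Introduction

Aoki, Shida and Shigesada [1] described the spread of agriculture in terms of three populations: initial farmers $u$, converted farmers $v$ and hunter-gatherers $w$. In nondimensional form [3], their hunter-gatherer–farmer (HGF) model is
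$$\begin{aligned}u_t&=d_1u_{xx}+u(1-u-a_1v),\\ v_t&=d_2v_{xx}+a_2v(1-u-a_1v)+uw+a_1vw,\\ w_t&=d_3w_{xx}+a_3w(1-w)-a_4uw-a_5vw,\end{aligned}\tag{1}$$
with $d_i,a_1,a_4>0$ and $a_2,a_3,a_5\ge0$.

Cherniha and Davydovych found the Lie symmetries of (1) in [3]. In [4] they found its $Q$-conditional (nonclassical [2]) symmetries with nonzero coefficient of $\partial_t$. When this coefficient vanishes, the unrestricted problem amounts to solving the equations themselves [8, 9]. This is the no-go case.

Cherniha [6] introduced symmetries of the $p$-th type, for which only $p$ of the invariant surface conditions are imposed. For (1), types one and two are the only levels below the unrestricted problem. No-go symmetries of the first type were studied for the two-component Lotka–Volterra system in [7] and for (1) in [5]. To our knowledge, the second type has not been examined for (1).

We settle this remaining level. Section 2 contains the classification and its proof, Section 3 treats exact solutions, and Section 4 compares the results with earlier work.

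## 2 Main theoretical results

After the scaling $a_1v\to v$, $a_1w\to w$, system (1) reads $S_i\equiv u^i_t-d_iu^i_{xx}-G^i=0$, where $(u^1,u^2,u^3)=(u,v,w)$ and
$$G^u=u(1-s),\qquad G^v=av(1-s)+sw,\qquad G^w=w(r-kw-bu-cv).\tag{2}$$
Here $s=u+v$, $a=a_2$, $r=a_3$, $k=a_3/a_1$, $b=a_4$ and $c=a_5/a_1$. Note that $r$ and $k$ vanish together. We put $\delta=b-c$.

Consider the operators
$$Q=\xi X,\qquad X=\partial_x+\sum\theta^i\partial_{u^i},\qquad T=\partial_t+\sum(d_iX\theta^i+G^i)\partial_{u^i},\tag{3}$$
where $\xi\ne0$ and $\theta^i$ are real-analytic functions of $t,x,u,v,w$. All statements are local, near a generic point.

**Definition 1** (cf. [5, 6]). Call one component $z\in\{u,v,w\}$ *free* and the other two *constrained*. The operator $Q$ is a $Q$-conditional symmetry of the *second type* if its second prolongation annihilates $S_1,S_2,S_3$ on the manifold
$$S_1=S_2=S_3=0,\qquad Q(u^i)=D_tQ(u^i)=D_xQ(u^i)=0\quad(u^i\text{ constrained}),$$
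where $Q(u^i)=\xi(u^i_x-\theta^i)$. With two free components one obtains the *first type* of [5].

Put $N=\partial_u-\partial_v+(1-a)\partial_w$. Below, $(\Phi,\Psi)$ denotes a solution of the linear system
$$\Phi_t=d_1\Phi_{xx}+\Phi,\quad (d_1-d_2)\Phi_{xxx}+(1-a)\Phi_x=0,\quad \Psi_t=d_3\Psi_{xx},\quad \Psi_x=(1-a)\Phi_x.\tag{4}$$

**Theorem 1.** *The HGF system admits a symmetry (3) of the second type with $X\neq\partial_x$ exactly in the following cases.*

**Case I.** $a=1$, $b=c$.

**Case II.** $a\ne1$, $b=c=1$, $r=k=0$, $d_1\ne d_3$, $a=\dfrac{d_2-d_3}{d_1-d_3}$.

*The symmetries are $Q=\xi(\partial_x+\alpha N)$, where $\xi_z=X\xi=T\xi=0$ and $\alpha$ is listed below. In rows 7 and 8 the common diffusivity is scaled to 1.*

| | Free | Restrictions | $\alpha$ |
|---|---|---|---|
| 1 | $v$ or $w$ | I or II | $u\Phi_x/\Phi$ |
| 2 | $v$ | I or II; $k=0$ | $u\Phi_x/\Phi$, with $(\Phi,\Psi)$ depending on a parameter $\kappa$ that is eliminated by $u^b/w=\Phi^b/\Psi$ |
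| 3 | $u$ | I; $k=0$ | $w^{1/b}\Phi_x$ |
| 4 | $u$ | II | $w\Psi_x/((1-a)\Psi)$ |
| 5 | $u$ | II; $a((d_1-d_3)\Psi_{xx}+\Psi)=0$ | as in row 4, with $\Psi$ depending on $\kappa$, eliminated by $w+(1-a)v=C(\kappa)e^{at}(w/\Psi)^a$ |
| 6 | $u$ | I; $d_1=d_2$ | $p_0u$ |
| 7 | $v$; also $u$ if $p_2=0$ | I; $k=0$; $d_1=d_2=1$ | $gu+\frac p\tau e^t(s-1+\phi(w))+hw^{1/b}$ |
| 8 | $w$ | I; $k(k+b-1)=0$; $d_1=d_2=d_3=1$ | $gu+\frac p\tau e^{(1-k-r)t}\big(s^kw+(1-k-b)(1-s)\big)$ |

*Here $p,p_i$ are constants, $\tau=p_1+2p_2t\not\equiv0$ and $g=(p_0-p_2x)/\tau$. The function $C$ is arbitrary, and $h(t,x)$ is any solution of $h_t=h_{xx}+(1+2g_x)h$. Finally, $\phi=w/(b-1)$ if $b\ne1$, and $\phi=w\ln w$ if $b=1$.*

**Theorem 2.** *Up to a multiplier, the no-go symmetries of the first type are those of [5, Theorem 1] and one further family. This family occurs for $d_1=d_2=d_3=1$, $a_2=1$, $a_3=0$, $a_5=a_1a_4$. In the variables of (1), up to translations of $t$ and $x$, it is*
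$$Q=a_1\partial_x+\frac{-xu+pe^t\big(a_1w+(1-a_4)(1-u-a_1v)\big)}{2t}\,(a_1\partial_u-\partial_v),\qquad p\ne0.\tag{5}$$

**Proof of Theorem 1.** Steps 1 and 2 are preparatory. Steps 3–5 show that $X=\partial_x+\alpha N$, and Step 6 determines $\alpha$. Auxiliary symbols are local to the step in which they are introduced.

### Step 1. Determining equations

Let $d$ be the diffusivity of $z$, and put $Z=\partial_z$, $q=\theta^z_z$, $R^i=u^i_x-\theta^i$. The prolongation of $Q$ sends $S_i$ to
$$\xi(D_t\theta^i-d_iD_x^2\theta^i-XG^i)-R^i(D_t\xi-d_iD_x^2\xi)+2d_i\,D_xR^i\,D_x\xi .$$
On the manifold, $R=R^z$ and $R'=D_xR$ are independent variables. For a function $f(t,x,u,v,w)$,
$$D_xf=Xf+RZf,\qquad D_x^2f=X^2f+R(XZ+ZX)f+R^2Z^2f+R'Zf,$$
$$D_tf=Tf+R\sum d_j\theta^j_zf_{u^j}+dR'Zf.$$
Splitting in $R$ and $R'$ gives the necessary and sufficient conditions
$$[X,T]=0,\qquad \theta^i_{zz}=0,\tag{6a}$$
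$$X\theta^i_z=(d_i-d)\theta^i_z=(d_i-d)\sum_j\theta^j_z\theta^i_{u^j}=0\quad(u^i\text{ constrained}),\tag{6b}$$
$$Z\xi=X\xi=0,\qquad T\xi=-2d\,\xi\,Xq.\tag{6c}$$

We write $\theta^f=Xf$, and call the identity $TXf=XTf$ the *$f$-equation*. A function is *flat* if $Xf=0$. Since $T$ preserves flat functions, (6c) gives $X^2q=0$. Through each point passes an invariant solution, along which $X$ and $T$ act as $\partial_x$ and $\partial_t$.

Write $X=L+zB+\theta^zZ$, where the vector fields $L$ and $B$ do not involve $z$. Let $H=\sum G^i_z\partial_{u^i}$, summed over the constrained components. This is a linear field, which we identify with its matrix. It is never nilpotent. Let $h_0$ be the coefficient of $z^2$ in $G^z$.

For $z=w$ we have $H=s\partial_v$ and $h_0=-k$. For $z\ne w$, let $y$ be the constrained farmer component. Using $s$ in place of $z$ changes $q$ only by a flat function, and the system becomes
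$$\begin{aligned}y_t&=\bar dy_{xx}+\bar ay+sHy,\qquad w_t=d_3w_{xx}+w(r+\ell)+sHw,\\ s_t&=ds_{xx}+(\bar d-d)y_{xx}+\nu_0y+s(V-h_0)+h_0s^2.\end{aligned}\tag{7}$$
Here $\ell=\bar\delta y-kw$, $\nu_0=\bar a+h_0$, $V=w-\nu_0y$, and:

| $z$ | $y$ | $\bar d$ | $\bar a$ | $h_0$ | $\bar\delta$ | $H$ |
|---|---|---|---|---|---|---|
| $v$ | $u$ | $d_1$ | $1$ | $-a$ | $-\delta$ | $-u\partial_u-cw\partial_w$ |
| $u$ | $v$ | $d_2$ | $a$ | $-1$ | $\delta$ | $(w-av)\partial_v-bw\partial_w$ |

### Step 2. Two lemmas

**Lemma 1.** *Let $X=\partial_x+\alpha N$ with $\alpha\neq0$. Then $[X,T]=0$ if and only if Case I or II holds and*
$$T\alpha=d_1X^2\alpha+(1-s)\alpha,\qquad (d_1-d_2)X^2\alpha+(1-a)\alpha=0.\tag{8}$$

*Proof.* The functions $s$ and $w-(1-a)u$ are flat. The $u$- and $s$-equations are (8). The equation for $w-(1-a)u$ is
$$(1-a)\big[(d_3-d_1)X^2\alpha+\alpha(r-1-2kw-\delta u+(1-c)s)\big]=\delta\alpha w.$$
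For $a=1$ it says $\delta=0$. For $a\ne1$, (8) makes $X^2\alpha/\alpha$ constant, and splitting in $u,s,w$ gives Case II. ∎

**Lemma 2.** *If $z\ne u$ and $\theta^u$ depends only on $t,x,u$, then $X=\partial_x+g(t,x)uN$ for some $g$.*

*Proof.* Use the coordinates $u,s,w$, and put $\gamma=\theta^u/u$, $\beta=u\gamma_u$. The $u$-equation gives $\theta^s=\beta s+\pi(t,x,u)$. The $s$-equation then gives $\theta^w_w=-\pi/s$. For $z=v$ this must be affine in $s$, so $\pi=0$. For $z=w$, the term $s^{-3}$ of $X^2q=0$ gives $\pi=0$.

Put $P=(d_1-d_2)X\theta^u+(1-a)u$. Then
$$T\ln s=P/s+d_2(X\beta+\beta^2)+a-(1-a)u+w-as.$$
Applying $X$, we find $\theta^w=\rho_{-1}/s+\rho_0+\rho_1s$, with $\rho_{-1}=\beta P-XP$ and $\rho_1=a\beta-u\beta_u$.

The terms $s^{-2}$ and $sw$ of the $w$-equation give $P\rho_{-1}=0$ and $(1+2k)\rho_1=-c\beta$. Hence $XP=\beta P$ and $u\beta_u=n\beta$, where $n=a+c/(1+2k)$. Suppose $\beta\ne0$.

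- If $n>0$, then $\gamma=fu^n+g$. The term $u^{3n}$ of the $\ln u$-equation gives $f=0$, a contradiction.
- If $n=0$, then $a=0$, and $P/u$ is a nonzero polynomial in $\ln u$. The polynomial $XP/u$ has higher degree, contradicting $XP=\beta P$.

So $\beta=0$, $\theta^s=0$ and $\theta^w=(1-a)\theta^u$. ∎

### Step 3. The case $B=0$

If $z=w$, the coefficient of $w$ in the $u$-equation is $s\theta^u_v$, so Lemma 2 applies.

Let $z\ne w$ and write $\theta^s=qs+\sigma$. On functions of $t,x,y,w$ we have $X=L$ and $T=T_0+sH$. The $y$- and $w$-equations, and the terms $s^2$ and $s$ of the $s$-equation, give
$$[H,L]=qH,\quad [T_0,L]=\sigma H,\quad Hq=h_0q,\quad T_0q+(H-2h_0)\sigma=2dqLq+LV.\tag{9}$$

**3.1. We have $q=0$.** Applying $H$ to $L^2q=0$ gives $h_0q(3Lq+q^2)=0$. Since $Lq=-q^2/3$ implies $L^2q=2q^3/9$, we get $h_0q=0$.

Suppose $h_0=0$ and $q\ne0$, so that $z=v$. Put $U=\ln u$ and $I=\ln w-cU$. Then $\lambda=LI$ is independent of $U$, and $\gamma=LU$ is affine in $U$ with slope $q$. The function $T_0I-\ell$ is polynomial in $U$, and $(L-\lambda_I)T_0I=\lambda_t$. So
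$$kw(\lambda+c\gamma-\lambda_I)+\delta u(\gamma-\lambda_I)$$
is polynomial in $U$. This forces $\delta=k=0$. Then $\sigma=LT_0U-T_0\gamma$ is polynomial in $U$. By (9), so is $LV=w(\lambda+c\gamma)-u\gamma$, which is impossible.

**3.2. The remaining equations.** Let $I$ be an invariant of $H$, and let a prime denote $\partial_I$. Put $\lambda=LI$, $\omega=Lw/w$ and $\Omega=L\omega+\omega^2$. These depend only on $t,x,I$. Now (9) and the rest of the $s$-equation give
$$(L-\lambda')T_0I=\lambda_t,\tag{10a}$$
$$\sigma H\ln w=\omega_t+\omega'T_0I-d_3L\Omega-L\ell,\tag{10b}$$
$$(H-2h_0)\sigma=LV,\tag{10c}$$
$$T_0\sigma=dL^2\sigma+(\bar d-d)L^3y+\nu_0Ly+\sigma(V-h_0).\tag{10d}$$
It suffices to prove $\sigma=0$, because then $V$ is flat and $X=\partial_x+\alpha N$.

We split (10) according to the eigenvalues of $H$, called *weights* after normalization. The operator $L$ preserves weights. Let $\sigma_0$ be the part of $\sigma$ of weight zero. The following fact is used repeatedly when $Hw\neq0$.

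$(*)$ *If $\sigma_0=0$, $\lambda'=\omega$ and $\omega'=n\omega$ with a constant $n\ne0$, then $\omega=0$.*

Indeed, otherwise $L\omega=\omega^2+\dots$ and $L\Omega=4\omega^3+\dots$ are polynomials in $\omega$. By (10b), the weight-zero part of $T_0I$ is $4d_3\omega^2/n+\dots$. The left side of (10a) is then cubic in $\omega$, while $\lambda_t$ is affine.

**3.3. The free component is $v$.** Take $I=\ln w-c\ln u$ and $\gamma=Lu/u$, so that $\omega=\lambda+c\gamma$. By Lemma 2 we may assume $\gamma'\ne0$.

The function $T_0I-\ell$ has weight zero. Applying (9) to $\ln u$ gives $\sigma=\sigma_*-\gamma'\ell$, with $\sigma_*$ of weight zero. By (10a), $kw(\omega-\lambda')+\delta u(\gamma-\lambda')$ has weight zero. Equation (10c) becomes
$$2a\sigma_*+(2a-c)k\gamma'w+(2a-1)\delta\gamma'u=w\omega+(a-1)u\gamma.\tag{11}$$
The terms of (10d) that are quadratic in $u,w$ are
$$\ell\big[\gamma''\ell-\gamma'((k+1)w+(a-1)u)\big].\tag{12}$$

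*(i) $c=0$.* The $u$- and $u^2$-terms give
$$\gamma=\omega',\qquad (2a-1)b\gamma'=(a-1)\gamma,\qquad b\gamma''=(1-a)\gamma'.$$
Hence $a=0$. Then (11) gives $\omega=0$, so $\gamma=0$, a contradiction.

*(ii) $c\ne0,1$.* The weights of $1,u,w$ are distinct, and no other term of (10d) has the weight of $uw$. So $k(\omega-\lambda')=\delta(\gamma-\lambda')=0$, equation (11) splits, and
$$2k\delta\gamma''+\big(k(a-1)+\delta(k+1)\big)\gamma'=0.$$

- If $k=0$, then $\delta=0$, $a=1$ and $\sigma=0$.
- If $k\ne0$ and $a\ne0$, then $\sigma_*=0$, $\omega=(2a-c)k\gamma'$ and $c\gamma'=\omega'-\omega$. So $\omega\ne0$ and $\omega'/\omega$ is constant. By $(*)$, $\omega'=0$. Then $\gamma$ is affine in $I$ and $\delta=0$. The term $k(k+1)\gamma'w^2$ of (12) cannot cancel, since the other terms are different monomials times polynomials in $I$.
- If $k\ne0$ and $a=0$, then $\gamma=\delta\gamma'$ and $\omega=-ck\gamma'$. Also $\gamma=\omega=\lambda'=(1-c)\gamma'$. So $\delta=1-c=-ck$, and the $uw$-term gives $\delta=-k/(k+1)$. Thus $c=1/(k+1)<1$, contradicting $\delta<0$.

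*(iii) $c=1$, $(k,\delta)\ne(0,0)$.* Put $\zeta=w/u$. Let a dot denote $(k\zeta+\delta)\zeta\partial_\zeta$, and put $S=\dot\gamma\ne0$. Equations (10a), (12) and (11) give
$$\dot\omega=k\zeta\omega+\delta\gamma+S,\qquad \dot S=(1-a-\zeta)S,\qquad \zeta\omega=(2a-1)S+(1-a)\gamma.$$
Differentiating the last relation yields $\mathcal AS=\mathcal B\gamma$, where
$$\mathcal A=2a(1-a-\zeta)-(2a-1)(2k\zeta+\delta),\qquad \mathcal B=(1-a)(2k\zeta+\delta)+\delta\zeta.$$
If $\mathcal B\equiv0$, then $\delta=0$, $a=1$ and $\mathcal A\not\equiv0$, which is impossible. So $F=\mathcal A/\mathcal B$ satisfies $\dot F+(1-a-\zeta)F=1$. If $\mathcal B(0)\neq0$, the value $\zeta=0$ gives $a(1-a-\delta)=0$. The behaviour at $\zeta=\infty$ leaves two options.

- $F$ is affine and $k=1$. Then $\delta=-2(1-a)\neq0$, so $a=0$ and $b=-1$, which is excluded.
- $F=-1/((k+1)(\zeta+\zeta_0))$ and $a+k(2a-1)=0$, so $a<1/2$. The equation for $F$ gives $\zeta_0=-(1-a)/(k+1)$ and $\delta=k\zeta_0\le0$. Since $\zeta_0\neq0$, we have $\mathcal B(0)\ne0$, so $\delta<0$, $k\ne0$ and $a\ne0$. This contradicts $\delta=1-a$.

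*(iv) $c=1$, $k=\delta=0$.* By (11), $a\sigma=0$ and $V$ is flat, so only $a=0$ remains. Along an invariant solution put
$$\varphi(t)=w-u,\qquad \chi=w/\varphi,\qquad M=s+\varphi_t/\varphi,\qquad \epsilon=d_3-d_1.$$
The system and the two weights of (10d) give
$$\chi_t=d_3\chi_{xx}-M\chi,\quad M=\epsilon\chi_{xx}-\chi+1,\quad M_{xt}=d_2M_{xxx},\quad (d_3-d_2)\chi_{xxx}=0.$$
We must show $M_x=0$. If $\chi$ is polynomial in $x$, this follows by comparing degrees. Otherwise $d_2=d_3$, which we scale to 1. With $\Box=\partial_t-\partial_x^2$ and $h=M\chi$,
$$\Box\chi=-h,\qquad \Box M=h-\epsilon h_{xx}=f(t).$$
The cases $h=0$ and $\epsilon=0$ are immediate; in the latter, $\chi(1-\chi)=f(t)$.

Otherwise $h\in\mathbb K(E)$, where $E=e^{x/\sqrt\epsilon}$ and $\mathbb K$ is the algebraic closure of the field of meromorphic germs in $t$. The equation $\Box(h/\chi)=f$ reads
$$2h\chi_x^2-2h_x\chi\chi_x=h^2\chi+\chi^2\Box h-f\chi^3.$$
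Suppose $\chi$ is transcendental over $\mathbb K(E)$. Then $\chi_x$ has a Puiseux expansion $\pm\sqrt{h\chi/2}+\dots$ in $\chi$, so $\chi_{xx}$ is regular at $\chi=0$. This contradicts $\epsilon\chi_{xx}=h/\chi+\chi-1$.

Thus $\chi$ and $M$ are algebraic functions of $E$ over $\mathbb K$. Over a point $E\ne0,\infty$, the operator $\Box$ raises the order of a pole by two, so $M$ has no pole there. Over $E=0,\infty$ it does not lower the order of a function, so $M=-\Box\chi/\chi$ is regular there too. Hence $M\in\mathbb K$ and $M_x=0$.

**3.4. The free component is $u$.** We give $w$ the weight 1.

*(i) $a=b$.* Put $\zeta=v/w$ and $I=\zeta+(\ln w)/b$. The function $T_0I$ is a polynomial in $\zeta$, with coefficients depending on $t,x,I$, plus $w\Pi$, where $\Pi=(1/b-\zeta)(\delta\zeta-k)$. By (10c), $(\partial_\zeta+2)\sigma_0=0$, so $\sigma_0=0$. If $\Pi=0$, then $\sigma=\sigma_0=0$.

Otherwise (10a) gives $(\omega-\lambda')\Pi+(\lambda-\omega/b)\Pi_\zeta=0$. So $\omega=\lambda'=b\lambda$, and $(*)$ gives $L=\partial_x$.

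For $a\ne b$ put $\epsilon=1/(b-a)$, $Y=v+\epsilon w$, $p=a/b$ and $k_1=k+\epsilon\delta$. Then $Y$ has weight $p$, and
$$\ell=\delta Y-k_1w,\qquad V=(1-a)Y+\epsilon(b-1)w,$$
$$T_0Y=d_2L^2Y+aY+\epsilon w\big[(d_3-d_2)\Omega+r-a+\ell\big].$$

*(ii) $a=0$.* Take $I=Y$. At weight zero, (10c) and (10d) give $2\sigma_0=\lambda$ and
$$(d_2-d_1)L^2\lambda+(Y-1)\lambda=0.$$
The weight-zero part of $T_0-d_2L^2$ commutes with $L$ on functions of $t,x,Y$, and it annihilates $Y$. Applying it gives $\lambda L\lambda=0$, so $\lambda=0$.

Now (10a) gives $k_1\omega=0$. If $\omega=0$, then $\sigma=0$. If $k_1=0$, then $\sigma$ has weight 1 and $(2-b)\sigma=(1-1/b)Lw$. The weight-2 part of (10d) is $-b\sigma^2/\omega=(1-1/b)w\sigma$. If $\sigma\ne0$, these two relations give $-b=2-b$, which is absurd.

*(iii) $a\ne0,b$.* Take $I=\ln|Y|-p\ln w$ and $\gamma=LY/Y=\lambda+p\omega$. Then
$$T_0I=F_0+F_1\frac wY-p\delta Y+k_2w-\epsilon k_1\frac{w^2}Y,\qquad k_2=\epsilon\delta+pk_1,\tag{13}$$
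where $F_0,F_1$ depend on $t,x,I$. The five weights are $0,1-p,p,1,2-p$, and the weight 1 differs from the other four. By (10c), $\sigma_0=0$. At weight 1,
$$k_2(\omega-\lambda')=0,\qquad (b-2)(k_2\omega'+k_1\omega)=b\epsilon(b-1)\omega.\tag{14}$$
If $\gamma$ and $\omega$ are polynomials in $I$, the monomials in (13) are independent over such polynomials, and (10a) gives
$$\delta(\gamma-\lambda')=k_1(2\omega-\gamma-\lambda')=0.\tag{15}$$

*Suppose $k_2\ne0$.* By (14) and $(*)$, $\omega'=0$ and $\gamma'=\lambda'=\omega$. Then (15) gives $\gamma=\omega$, so $L=\partial_x$.

*Suppose $k_2=0$ and $(k,\delta)\neq(0,0)$.* Then $\delta\ne0$ and $k_1=k/(1+p)>0$.

- Let $p>1$. The top weight $p$ in (10a)–(10c), and the top weight $2p$ in (10d), give
$$\gamma=\lambda',\qquad (2-a)\delta\gamma'=b(1-a)\gamma,\qquad -p\delta\gamma''=(1-a)\gamma'.$$
These force $\gamma'=0$ and $\omega'=-\gamma/p$. Now (15) gives $L=\partial_x$.
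- Let $p<1$. The top weight $2-p$ gives $2\omega-\gamma=\lambda'$ and $(2-b(2-p))\omega'=0$. If $\omega'\ne0$, then $1<b<2$, and the two sides of the second equation in (14) have signs that cannot match. So $\omega'=0$ and $\gamma=2\omega+f(t,x)w^p/Y$. In (10a) the terms $-2p\delta(\omega Y+fw^p)$ cannot cancel. Again $L=\partial_x$.

*Suppose $k=\delta=0$ and $\sigma\ne0$.* By (10b), $\sigma$ has weight $1-p$ and $\omega\ne0$. Then (10c) forces $b=1$, $a=1/2$ and $\sigma=LY/3$. So $s-Y/3$ is flat, and so is its image under $T$. The weights $1/2$ and $1$ of this image show that
$$2(d_2-d_1)L^2Y-Y\quad\text{and}\quad Y^2/9+4w/3-\text{const}\cdot L^2w$$
are flat. Along an invariant solution, $Y$, $w$ and $s$ are therefore exponential polynomials in $x$, with exponents independent of $t$. Comparing extreme exponents and degrees in $sw=d_3w_{xx}-w_t$ gives $s_x=0$, a contradiction.

### Step 4. The case $B\ne0$, with $[B,L]$ proportional to $B$

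In Steps 4 and 5 we scale $d$ to 1 and put $\Box=T-X^2$. By (6b), a constrained component on which $B$ acts nontrivially has diffusivity 1. Also $[B,L]$ is proportional to $B$ unless all three diffusivities equal 1. For a component $f$ with diffusivity 1, the $f$-equation is $\Box\theta^f=XG^f$. In any coordinates $t,x,\zeta^i$,
$$\Box f=f_t+\sum(\Box\zeta^i)f_i-f_{xx}-2\sum(X\zeta^i)f_{xi}-\sum(X\zeta^i)(X\zeta^j)f_{ij}.$$
We write $G_2$ for the quadratic part of the vector field $G$.

Now let $y$ be a constrained component with $\beta=By\ne0$. Let $\tilde y$ be the other one, with diffusivity $\tilde d$. Let $J$ be a common first integral of $L$ and $B$. By (6b) and (6c), $\xi$ and the components of $B$ depend only on $t,J$. The level sets of $J$, called *leaves*, are therefore planes
$$\tilde y=m(t,J)y+n(t,x,J).$$
In the coordinates $J,y,z$ write $\theta^y=\beta z+A$ and $\theta^z=qz+\rho$. The flat function $\Gamma=TJ=\eta z+\Gamma_0$, where $\eta=HJ$, satisfies
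$$(m_Jy+n_J)\Gamma=G^{\tilde y}-mG^y-m_ty-n_t+\tilde dn_{xx}.\tag{16}$$
Splitting $X\Gamma=0$ and (6c) in $z$ gives
$$\eta_y=0,\quad \eta_x+\eta q+\beta\Gamma_{0y}=0,\quad \eta\rho+\Gamma_{0x}+A\Gamma_{0y}=0,\quad 2\beta q_y=-\eta\xi_J/\xi.\tag{17}$$
Thus $q$ is affine in $y$. Moreover $q_y\ne0$ only if $\eta\ne0$, $m_J=0$ and the right side of (16) contains $y^2$.

Suppose $q_y=0$. The $z^2$-terms of the $y$- and $z$-equations show that $A$ and $\rho$ are at most quadratic in $y$. The $y^4$-term of the $y$-equation gives $A_{yy}=0$. If $\eta\ne0$, then (17) gives $\rho_{yy}=0$. If $\eta=0$, the $y^3$-term gives the same, provided $G^y_z$ varies along the leaves. Then $\theta$ is affine on the leaves, and we denote its linear part by $\theta_1$.

**4.1. $\eta=0$.** The orbits of $H$ are straight, so $H$ is singular or scalar. By (17), $\Gamma$ is constant on the leaves. Then (16) excludes $z=w$, and also $z=v$ with $c=0$. It forces $k=\delta=0$ in the two remaining cases:

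- $z=v$, $c=1$, $y=u$, with leaves $w=mu$;
- $z=u$, $a=0$, $y=w$, with leaves $Y\equiv v+w/b=\text{const}$.

On a leaf, $G_2$ reduces to $sM$, where $M=h_1y\partial_y+(h_0s+\nu y)\partial_s$ and $h_1<0$. In the two cases $(h_1,\nu)=(-1,m+a-1)$ and $(-b,1-1/b)$ respectively.

The quadratic terms of $[X,T]=0$ give $s[M,\theta_1]=(\theta_1s)M$. So $\theta_1s$ is a multiple of $s$, and taking traces gives $\theta_1s=0$. As $\beta\ne0$, we get $\nu=0$. This is impossible in the first case.

In the second case $b=1$, and $\sigma=\theta^s$ and $\lambda=XY$ are constant on the leaves. Here $G^s=s(1-s)+w+(s-1)Y$, so
$$\theta^w=\Box\sigma+\sigma(2s-1-Y)+\lambda(1-s).$$
The coefficient of $w$ in the $w$-equation gives $\beta=-\sigma$. So $\lambda=3\sigma$ is flat, and $\Box Y=0$ gives $\Box\sigma=0$. Thus $\theta^w=\sigma(2-s-Y)$. At $s=0$ the $w$-equation then gives $\sigma Y=0$, a contradiction.

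**4.2. $\eta\ne0$, $m_J\ne0$.** Take $J=m$. The linear part of $\Gamma$ on a leaf is $\Lambda=G_2(\tilde y/y)$. In the coordinates $m=\tilde y/y$, $y$, $\Lambda$,
$$G_2=\Lambda\partial_m+(c_1y^2+c_2y\Lambda)\partial_y+(c_3y^2+c_4y\Lambda+c_5\Lambda^2)\partial_\Lambda,\qquad c_i=c_i(m).$$
Since $\Gamma$ is flat, $\theta_1=(b_1y+b_2\Lambda)\partial_y$ with $b_2\ne0$. The relation $[\theta_1,G_2]=0$ gives $c_3=c_4=0$, $b_1c_1=0$ and $\partial_mb_1=2b_2c_1$. So $c_1=0$, and $G_2$ vanishes on the surface $\Lambda=0$.

By (2), this surface must be $s=0$. Hence $\Lambda=\eta(m)s$. But $G_2s=s(w-u-av)$ is not divisible by $s^2$, which contradicts $G_2\Lambda=c_5\Lambda^2$.

**4.3. $\eta\ne0$, $m_J=0$.** Now $j=\tilde y-m(t)y$ satisfies $Hj=h_2j$ with $h_2\ne0$. Its derivative $\lambda=Xj=j\omega$ depends only on $t,x,j$. The case $j=u$ is covered by Lemma 2. There remain two cases: $z=w$ with $j=s$, and $z\ne w$ with $j=w-my$, where $y$ is the constrained farmer component.

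*(i) $z=w$, $j=s$.* Put $\kappa=1-a$, $\gamma=\kappa(1-s)/s$ and
$$\theta^u=\beta w+\beta_1u+\beta_0,\qquad \theta^w=qw+\rho_1u+\rho_0.$$
Let a dot denote $s\partial_s$. The leading terms in $u,w$ of the three equations give
$$\dot\beta=k\beta,\quad \gamma\dot\beta_1=0,\quad \dot\beta_1=(\delta-k\gamma)\beta,\quad \dot q=-kq-\delta\beta,$$
$$\dot\rho_1+\gamma\dot q=-2k\rho_1-\delta\beta_1,\quad \dot\omega=q+\gamma\beta,\quad \rho_1+\gamma\beta_1+X\gamma=\gamma\dot\omega.$$

Let $a=1$. Then $\rho_1=0$, $\delta=0$ and $\dot\beta_1=0$. The coefficient of $u$ in the $u$-equation gives $\lambda=\lambda(t,x)$, so $q=-\lambda/s$ and $(k-1)\lambda=0$. Flatness of $\beta$ gives $k\lambda=0$. Hence $\theta^s=\theta^w=0$ and $\beta=f(t)s^k$.

Let $a\ne1$. Then $k=\delta=0$, and $\beta,\beta_1,q,\rho_1$ are independent of $s$. The last two equations give
$$q=\kappa\beta,\qquad \rho_1=\kappa\beta_1,\qquad \lambda=(\beta_1+\kappa\beta)s-\kappa\beta.$$
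So $\pi=X(w-\kappa u)$ depends only on $t,x,s$. The coefficient of $u$ in the equation for $w-\kappa u$ shows that $\pi_s$ is regular at $s=0$. The coefficient of $w$ is
$$s\pi_s=-b\lambda-\kappa\beta(1+(b-1)s),$$
so $b=1$. The coefficients of $w$ and $u$ in the $u$-equation are now
$$s\beta_{0s}=\beta-\beta_t+2\beta\beta_{1x},\qquad \Box\beta_1-2\beta_1\beta_{1x}+\kappa(1-s)\beta_{0s}=-\lambda.$$
They give in turn $\beta_{0s}=0$, $\beta_1=-\kappa\beta(t)$, $\beta_t=\beta$ and $2\kappa\beta=0$, a contradiction.

*(ii) $z\neq w$, $j=w-my$.* From (7),
$$\begin{aligned}G^y&=\bar ay+s(h_1y+\iota j),\qquad G^s=\nu_0y+s(j+\nu y-h_0)+h_0s^2,\\ G^j&=h_2js+\tfrac12g_2y^2+g_1y+j(r-kj),\end{aligned}\tag{18}$$
where
$$\nu=m-\nu_0,\qquad g_2=2m(\bar\delta-km),\qquad g_1=(\bar\delta-2km)j+m(r-\bar a)-m_t.$$
Here $\iota=0$ for $z=v$ and $\iota=1$ for $z=u$. The numbers $h_1,h_2$ are the eigenvalues of $H$. The case $m\ne0$ occurs only for $z=v$, $c=1$, or for $z=u$, $m=a-b$. In that case $h_1\ne0$ and $h_2=-\bar a$.

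*Suppose $g_2\ne0$.* Then $q_y=-\beta g_2/(h_2j)$. So $q$ is a flat multiple of $\zeta=y/j$ plus a function of $t,x,J$. By (6c), $X\zeta$ depends only on $t,x,J,\Gamma$, and $X^2\zeta$ only on $t,x,J$. In the coordinates $J,\Gamma,\zeta$, the function $X^2\Box\zeta=\Box X^2\zeta$ is therefore independent of $\zeta$.

On the other hand,
$$\Box\zeta=(G^y-\zeta G^j)/j+2\omega X\zeta$$
is a cubic $\Pi(\zeta)$ with leading coefficient $-h_1g_2j/(2h_2)$. So $X^2j=0$. By the last equation of (17), $\eta j$ is flat, which gives $1/j=f_1(t,J)+f_2(t,x)$. Together these give $Xj=0$. The coefficients of $\Pi$ are then flat, and $\Pi''(X\zeta)^2+\Pi'X^2\zeta$ is independent of $\zeta$. This forces $X\zeta=0$, contradicting $\beta\ne0$.

*Suppose $g_2=0$.* By (17), $\xi_J=0$, so $Xq$ depends only on $t$. Put
$$\theta^y=\beta s+\beta_1y+\beta_0,\qquad \theta^s=qs+\rho_1y+\sigma,\qquad \gamma=\frac{g_1}{h_2j}=c_0+\frac{c_1}j,\qquad \tilde q=j\omega_j.$$
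Let a dot denote $h_2j\partial_j$. The leading terms in $y,s$ of the three equations are
$$\begin{gathered}\dot\beta=(h_1-h_0)\beta,\qquad \dot\beta_1+\gamma\dot\beta+\nu\beta=h_1q,\qquad \gamma\dot\beta_1=h_1\rho_1,\\ \dot q=h_0q+\nu\beta,\qquad \dot\rho_1+\gamma\dot q+(h_1-2h_0)\rho_1=\nu\beta_1,\\ \tilde q=q+\gamma\beta,\qquad \rho_1+\gamma\beta_1-c_1\omega/j=\gamma\tilde q.\end{gathered}\tag{19}$$
Since $X\dot f=(Xf)^{\textstyle\cdot}-\tilde q\dot f$, we also have $(h_1-h_0)\tilde q=0$ and $h_0Xq=-\tilde q\dot q$. Note that if $m=\nu_0\ne0$ and $c_0=0$, then $k=r=0$ and $c_1=m$.

Let $\tilde q=0$. Then (19) gives $\nu=(2h_0-h_1)\gamma-\dot\gamma$ and $\gamma(\dot q-\dot\beta_1)=0$. The latter reads $\gamma(\dot\gamma-h_0\gamma)=0$. So $c_1=0$ and $h_0c_0=0$. If $c_0\ne0$, then $h_0=0$ and $h_1=-1$. In that case (19) gives $\dot\beta_1=\beta_1=c_0\beta$ and $\dot\beta=-\beta$, a contradiction.

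Hence $\gamma=\nu=q=\rho_1=\dot\beta_1=0$. By the note above, $m=0$, so $a=1$ and $\delta=0$. The $w$-equation now gives $\sigma=\pi(t,x)-k\omega w/b$. The $s$-equation gives $\dot\sigma+2\sigma=\omega w$ and, from its $w^2$-term, $k(k+1)\omega=0$. Thus $\theta^s=\theta^w=0$ and $\dot\beta=\dot\beta_1=0$.

Let $\tilde q\ne0$. Then $h_1=h_0=-1$, and $\dot q$ is a multiple of $j^{-1/h_2}$, a positive power of $j$. As $\tilde q\dot q$ is independent of $j$, we get $\dot q=0$. Then $\dot\beta_1=-2\nu\beta$, while $\nu\beta_1$ is rational in $j$ by (19). So $\nu=q=\rho_1=\dot\beta_1=0$, and
$$\omega=\beta(c_0\ln|j|-c_1/j)+f(t,x).$$
The $s$-equation gives $\gamma\dot\sigma=m\beta_1$ and $\dot\sigma+2\sigma=m\beta+j\omega$. The term $j\ln|j|$ forces $c_0=0$, so $c_1=m\ne0$. Now (19) gives $\beta_1=f$, and the last two equations give $\sigma=f=0$. The $s$-equation then yields $\beta_0=0$. The coefficient of $y$ in the $y$-equation is $m\beta\neq0$, a contradiction.

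### Step 5. The fields $B$ and $[B,L]$ are independent

We show that this is impossible. All diffusivities equal 1, and every common first integral of $L$ and $B$ depends only on $t$. Hence so do $B$, $\xi$ and $Xq$. Then $Bq=[B,L]q=0$, so $q=q(t,x)$.

Use the coordinates $j=\tilde y-m(t)y$, $y$, $z$, with $Bj=0$ and $\beta=By\neq0$. By assumption $\theta^j_y\ne0$. The $z^2$-terms of the vector equation $\Box\theta=XG$ give
$$\beta^2\theta_{yy}=(h_0-K)\theta_z.\tag{20}$$
Here $K$ is the constant Jacobian matrix of $G_z$, whose constrained block is $H$.

**5.1. $\theta^j_{yy}\ne0$.** The terms $y^5$ and $y^4$ show that $\theta-z\theta_z$ is a quadratic polynomial in $y,j$. Let $\Theta$ be its quadratic part, and $\bar\Theta$ the two constrained components of $\Theta$. The quartic terms give $\Theta(\bar\Theta)=0$. Hence $\bar\Theta=\varphi n$ for a quadratic form $\varphi$ and a vector $n$, with $\varphi(n)=\Theta^z(n)=0$. The cubic terms give
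$$[G_2,\Theta]=2\varphi\big(\Theta''(n,\theta_1)+\partial_n\Theta_x\big),\tag{21}$$
where $\theta_1$ is the linear part of the constrained components of $\theta$.

The $z$-terms of (21) give $Hn=h_*n$ and $H\varphi=(h_*+2\varphi''(n,B))\varphi$. They also show that $(H-2h_0)\Theta^z$ is a multiple of $\varphi$. By (20), $(h_0-H)B=2\varphi(B)n$, with $\varphi(B)\ne0$ and $n$ not parallel to $B$. So $H$ is not scalar.

Write $\varphi=\ell_1\ell_2$ with $\ell_1(n)=0$. Then $H\ell_1=h_0\ell_1$, and $\ell_2$ is also an eigenfunction of $H$. There are two options.

- If $\ell_2(n)=0$, then $h_*=2h_0\ne0$. The condition on $\Theta^z$ makes it a multiple of $\ell_1^2$.
- If $\ell_2(n)\ne0$, then $h_0=2\ell_1(B)\ell_2(n)\neq0$. Applying $\ell_2$ to $(h_0-H)B=2\varphi(B)n$ gives $h_*=0$. So $\ell_1$ is a multiple of $u$ or $w$. The $\ell_1$-component of (21) makes $\Theta^z$ a constant multiple of $\varphi$.

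In both options $h_0<0$, so $z\ne w$. Also $\Theta=\varphi\tilde n$ for a vector $\tilde n$, and (21) says that $\partial_{\tilde n}G_2$ is parallel to $\tilde n$.

The $u$- and $v$-components of $\partial_{\tilde n}G_2$ are
$$-\tilde n_us-\tilde n_su\qquad\text{and}\qquad(\tilde n_w-a\tilde n_v)s+\tilde n_s(w-av),$$
where $\tilde n_s=\tilde n_u+\tilde n_v$. Hence $\tilde n_s=0$, $\tilde n$ is parallel to $N$, and $h_*=-1$. Thus $h_0=-1/2$, so $z=v$ and $a=1/2$. Both components of $n$ are then nonzero, which forces $c=1$. So $H$ is scalar, a contradiction.

**5.2. $\theta^j_{yy}=0$.** The $y^4$-term of the $y$-equation gives $\theta^y_{yy}=0$. By (20), $HB=h_0B$, and we write $Hj=h_2j$. Replace $z$ by $s$ if $z\neq w$, and put
$$\theta^j=\mu y+\lambda,\qquad \theta^y=\beta z+\beta_1y+\beta_0,\qquad \theta^z=qz+\rho_2y^2+\rho_1y+\rho_0,\qquad\mu\ne0.$$
There are three configurations.

- (A) Formulas (18) hold with $h_0=h_1=-1$. Either $a=1$, or $z=u$ and $b=1$. Here $\iota\nu=0$, and $\nu\ne0$ only if $z=v$, $c=1$, $m\neq0$. Put $\nu_1=\nu$.
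- (B) $z=v$, $a=c$, $y=w$, $j=u$, $h_2=-1$. Put $\nu=1$, $\nu_1=1+k$ and $\iota=g_2=0$.
- (C) $z=w$, $j=s$, $h_0=g_2=0$, $h_2=1$.

Let a prime denote $\partial_j$, and put $\mathcal D=\mu^2\partial_j^2-\frac12g_2\partial_j$. The terms $y^3$ and $yz$ of the $j$-equation give
$$\mathcal D\mu=0,\qquad (2\beta\mu-h_2j)\mu'=(h_0-h_2)\mu-\beta g_2.$$
Hence $\mu'=C-g_2/(2\mu)$ with $C=C(t,x)$, and $h_2j\mu'=(2\beta C+h_2-h_0)\mu$. This leaves three branches.

1. $\mu'=0$, $h_2\ne0$ and $(h_0-h_2)\mu=\beta g_2$.
2. $\mu^2=-g_2j$ and $h_2=2h_0$.
3. $2\beta C=h_0\ne0$, and either $h_2=0$, or $g_2=0$ and $\mu=Cj$.

None of them is possible in (C). In (A) and (B), equation (20) gives $2\beta^2\rho_2=-h_0q-\nu\beta$. The terms $y^3$ and $ys$ of the other two equations give
$$\begin{gathered}\mathcal D\beta_1=-h_0\rho_2,\qquad (2\beta\mu-h_2j)\beta_1'=2\beta(\nu_1+\beta\rho_2)-\iota\mu,\qquad \mathcal D\rho_1=(\nu-2\nu_1)\rho_2,\\ (2\beta\mu-h_2j)\rho_1'=-h_0\rho_1-G^s_{js}\mu+2\iota\rho_2j-(\nu+4\beta\rho_2)\beta_1-4\beta\rho_{2x}.\end{gathered}\tag{22}$$

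*Branch 1.* By the first equation of (22), $\beta_1'$ is entire in $j$. The second then gives $\beta_1'=0$. So $\rho_2=0$ and $2\beta\nu_1=\iota\mu$, which forces (A) with $z=v$, $a=c=1$, $j=w$ and $q=0$.

The terms $y^2$ and $s$ of the $j$-equation give $\mu\lambda''=\delta$ and $j\lambda''=\delta\beta$. So $\delta=\lambda''=0$. As $\rho_1$ is affine in $j$, the $y$-term gives $\rho_1=-2k\mu$. But (22) then gives $\rho_1=\mu$, a contradiction.

*Branch 2.* This is (A) with $z=u$, $b=1$, $a=2$. Put $\partial=\mu\partial_j$. Then $\partial\mu=-g_2/2$, and (22) becomes
$$\partial^2\beta_1=\rho_2,\qquad 2(\beta-\mu/g_2)\,\partial\beta_1=2\beta^2\rho_2-\mu.$$
Comparing powers of $\mu$ gives $\rho_2=0$, then $\partial\beta_1=0$, then $\mu=0$, a contradiction.

*Branch 3.* The ratio $\kappa=h_2j/\mu$ is independent of $j$, and $\mathcal D=\partial(\partial-C)$ with $\partial=\mu\partial_j$. Apply $\partial-C$ to the second equation of (22), and $\mathcal D$ to the last. With $\Delta=\nu_1-\iota g_2/(2h_0)$, this gives
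$$(\beta-\kappa)\rho_2=\Delta,\qquad \rho_2(2\beta\rho_2+\Delta)=0.$$

Suppose $\rho_2\ne0$. Then $\Delta\ne0$ and $h_2=3h_0/2$, which is possible only in (B). There $\beta_1$ contains $\ln j$. The terms $y^2$ and $s$ of the $j$-equation are
$$C^2(j\lambda''+2\beta_1)=\rho_2-kC,\qquad j\lambda'=(1-h_0)\lambda+qj.$$
By the second, $\lambda$ contains no logarithm. This contradicts the first.

So $\rho_2=\Delta=0$. This is (A) with $\nu=g_2=q=0$, and $\mu,\beta_1,\rho_1$ are affine in $j$. From (22),
$$(1+h_2)\beta_1'=\iota C,\qquad (2+h_2)\rho_1'=C\neq0.$$
Put $\varrho=1/(2+h_2)$ and $f=s-\varrho j$. Then $Xf=\rho_*(t,x)y+\pi(t,x,j)$, and the quadratic part of $\Box f$ is
$$-f^2+\varrho(\varrho+k)j^2-\varrho g_1'jy.$$
In the coordinates $j,y,f$, the $y^2$-term of the $f$-equation gives $\mu\pi''=\varrho g_1'$. Its $f$-term shows that $h_2j\pi'+2\pi$ is affine in $j$. Hence $\pi''=g_1'=0$.

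If $h_2=-1$, the $yj^2$-term gives $(1+k)C=0$, which is false.

If $h_2\ne-1$, put $\tilde f=y-\iota j/(1+h_2)$. Then $X\tilde f=\beta s+\beta_*(t,x)y+\tilde\pi(t,x,j)$. The $y^2$-term of the $\tilde f$-equation gives $\mu^2\tilde\pi''=\rho_1$. Its $s$-term shows that $h_2j\tilde\pi'+\tilde\pi$ is affine in $j$. These are incompatible with $\rho_1'\ne0$.

### Step 6. The explicit operators

We have shown that $X=\partial_x+\alpha N$, and Lemma 1 gives Cases I and II. If $\alpha_z\ne0$, then $\alpha_z$ is flat by (6b). So $Xq=0$ in all cases, and (6c) is the stated condition on $\xi$.

**6.1. $\alpha_z=0$.** For $\alpha=g(t,x)u$, the first equation of (8) is the Burgers equation for $g$. The Cole–Hopf substitution $g=\Phi_x/\Phi$ gives row 1. This covers $z=w$. It also covers $z=v$ with $k\ne0$, where $\sigma_*-\gamma'\ell=0$ forces $\gamma'=0$. For $z=u$ and $k\ne0$, part 3.4 gave $\alpha=0$.

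Let $k=0$. The conditions are $[H,L]=[T_0,L]=0$ and the second equation of (8).

For $z=v$, also $[H,T_0]=0$. The common integral surfaces of $L$ and $T_0$ solve (4). They are obtained from a one-parameter family $(\Phi,\Psi)$ by the flow of $H$, which gives row 2. Conversely, any such family defines commuting fields $L$, $T_0$, $H$.

For $z=u$ we have $H\alpha=-\alpha$ and
$$[H,T_0]=a\big((d_1-d_3)L^2w+w\big)\partial_v.$$
This field commutes with $L$. If it is nonzero, then $\alpha_v=0$, so $\alpha=f(t,x)w^{1/b}$, and (8) gives rows 3 and 4. If it vanishes, we are in Case II, with $T_0V=aV$ and $HV=-aV$. The argument used for row 2 then gives row 5.

**6.2. $\alpha_z\ne0$.** By Step 4, Case I holds, $d_1=d_2=1$, and $\alpha=g(t,x)u+E(t,x,s,w)$. With $\mathcal P=\partial_t-\partial_x^2-2g_x-1$, equations (8) become
$$g_t=g_{xx}+2gg_x,\qquad \mathcal PE+s(1-s+w)E_s+w(r-kw-bs)E_w+sE=0.\tag{23}$$

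For $z\ne w$, Step 4 gives $E=f(t,x)s+E_0(t,x,w)$. The $s$-term of (23) gives
$$E_0=f\phi(w)+h(t,x)w^{1/b}-f-\mathcal Pf.$$
The remaining terms give $E=0$ if $k\ne0$, and $\mathcal Pf=\mathcal Ph=0$ if $k=0$.

- If $z=v$, then $f=f(t)\ne0$ by (6b). So $g_{xx}=0$, and we obtain row 7.
- If $z=u$, then $f+g=\beta(t)\ne0$. For $k\ne0$ this is row 6. For $k=0$, the equation $\mathcal Pf=0$ gives $2\beta g_x=g+\beta_t-\beta$. The Burgers equation then makes $g$ constant, and we obtain row 7 with $p_2=0$.

For $z=w$, Step 4 gives $d_3=1$ and $E=f(t)s^kw+E_0(t,x,s)$ with $f\ne0$. Then (23) reads
$$sE_{0s}=(k+b-1)fs^{k+1}-\big(\mathcal Pf+(k+r)f\big)s^k,\qquad \mathcal PE_0+s(1-s)E_{0s}+sE_0=0.$$
By the second equation, a nonzero $E_0$ has leading power $s^1$, and $E_0$ contains no logarithm. Hence $k(k+b-1)=0$, $\mathcal Pf+(k+r)f=0$ and $E_0=(1-k-b)f(1-s)$. In particular $g_{xx}=0$, and we obtain row 8.

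Conversely, the operators of rows 6–8 satisfy (23) and (6a)–(6c). The proof is complete. ∎

**Proof of Theorem 2.** With two free components $z_1,z_2$, the splitting of Step 1 produces the conditions (6a)–(6c) for each of them. It produces only one mixed term, $R^{z_1}R^{z_2}\theta^i_{z_1z_2}$. So $Q$ is of the first type exactly when it is of the second type for both $z_1$ and $z_2$, and $\alpha_{z_1z_2}=0$.

Let $v,w$ be free. Row 1 qualifies, and gives the operators $Q^u_1$, $Q^u_3$, $Q^u_4$ of [5]. Row 8 with $p\ne0$ has $\alpha_{vw}=0$ exactly when $k=0$. It is then a special case of row 7, so it qualifies too. For $p_2=0$ it is contained in $Q^w_5$ or $Q^w_6$. For $p_2\ne0$ it is (5).

Let $u$ be free. In Case II the other free component forces $\alpha_v=0$, so row 5 reduces to row 4. Rows 3, 4, 6 and 7 with $p_2=0$ are the operators $Q^w_2$, $Q^w_3$, $Q^w_5$, $Q^w_6$, and $Q^u_4$ with constant $g$. ∎

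**Remark 1.** The family (5) is easy to check directly. The function $E=e^t(w+(1-b)(1-s))$ is flat and satisfies $TE=(1-s)E$. The function $g=-x/(2t)$ solves the Burgers equation, and $(1/t)_t=2g_x/t$. So $\alpha=gu+pE/(2t)$ satisfies (8), and its coefficients of $v$ and $w$ are flat. The family is not in [5]: there $Q^u_4$ has no term in $v$ or $w$, and in $Q^w_5$, $Q^w_6$ the coefficient of $u$ does not depend on $x$.

## 3 Exact solutions and their interpretation

By Theorem 1, both $s$ and $w-(1-a)u$ depend only on $t$ along every invariant solution. In particular, no symmetry of the second type can describe a spatially nonuniform total farmer density.

### 3.1 Invariant solutions

In Case I we have $s=S(t)$ and $w=W(t)$, where
$$S'=S(1-S+W),\qquad W'=W(r-kW-bS).$$
The remaining equation is $u_t=d_1u_{xx}+(1-S)u$. Since $(\ln S^kW)'=k+r-(k+b)S$, it integrates without a quadrature:
$$u=e^{\frac{b-r}{k+b}t}\,(S^kW)^{\frac1{k+b}}\,\psi(t,x),\qquad \psi_t=d_1\psi_{xx},\qquad (d_1-d_2)\psi_{xxx}=0.\tag{24}$$
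The factor in front of $\psi$ is linear in $W$ exactly when $k+b=1$. This explains the resonance in row 8.

Let $d_1=d_2$ and $r>b$. Then $(S,W)$ tends to the positive equilibrium of this predator–prey system. Under no-flux conditions on a bounded interval, $\psi$ tends to its mean. So the initial farmers die out at the exact rate $(r-b)/(k+b)$, while converted farmers and hunter-gatherers coexist. For $a_3=1$ this agrees with the explicit solution in [5].

In Case II, (8) gives $(d_1-d_3)u_{xxx}+u_x=0$. The invariant solutions therefore have the form obtained in [5] from $Q^w_3$.

### 3.2 A family outside the classification

Let $d_1=d_2=d_3=1$, $b=c=1$ and $r=k=0$, with $a$ arbitrary. Direct substitution shows that
$$u=S(1-\psi),\qquad v=S\psi,\qquad w=(1-a)(1-S)\psi,\qquad S=\frac1{1+Ce^{-t}},\tag{25}$$
solves the HGF system for every solution of $\psi_t=\psi_{xx}$. For $a\ne1$, Theorem 1 shows that this system has no nontrivial no-go symmetry of the second type. It does not occur in the tables of [3, 4] either.

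The densities (25) are nonnegative when $0\le a<1$, $C>0$ and $0\le\psi\le1$. Under no-flux conditions, $(u,v,w)\to(1-\bar\psi,\bar\psi,0)$, where $\bar\psi$ is the mean of $\psi(0,\cdot)$. The hunter-gatherers disappear, and the final share of converted farmers equals the spatial average of their initial share.

## 4 Discussion

Theorem 1 extends the main theorem of [5] from the first type to the second, over the same range of parameters. Rows 1, 3, 4, 6, and row 7 with $p_2=0$, reproduce the operators found there. Rows 2, 5 and 8, and row 7 with $p_2\ne0$, contain new ones.

Rows 2 and 5 are parametrized by one-parameter families of solutions of linear equations, the device used in the scalar no-go theorems [8, 9]. They include operators that are nonlinear in every constrained variable. For example, in Case I with $k=0$, the choice $\Phi=e^t((x+\kappa)^2+2d_1t)$, $\Psi=1$ gives
$$\alpha=2e^tw^{1/b}\sqrt{ue^{-t}w^{-1/b}-2d_1t}.$$
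Row 8 exhibits the resonance $a_4+a_3/a_1=1$. Theorem 2 adds the family (5), which is missing from [5], and shows that no other family is missing.

The classification is also a rigidity result. The wider class admits no parameter values beyond those in [5], and its invariant solutions lie within the ansätze found there. The solutions (25) show that other methods can go further. The third type is not classified here: every three-parameter family of solutions that locally fills the $(u,v,w)$-space defines such an operator, so that problem is equivalent to solving (1).
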